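\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Heat kernel coefficients for locus potentials]
{Heat Kernel Coefficients for Locus Potentials in All Dimensions
and for Homogeneous Potentials in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest, Cramer and Eshmatov wrote the Hadamard coefficients of the
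homogeneous Huygens potentials in the plane as finite sums over angular
eigenfunctions. We prove such a formula for every locus potential,
homogeneous or not, in every dimension, and deduce the exact length of
the heat kernel expansion. In the plane we also treat arbitrary potentials
of degree $-2$. For real ones the expansion either terminates or diverges
factorially, and we find the optimal lower bound for the rate.
\end{abstract}
\maketitle

Consider the operator $\cL=-\Delta_n+V$, where $V$ is a smooth
complex-valued function on a domain in $\R^n$. The short-time behaviour
of its heat kernel is described by the formal series
\begin{equation}\label{heat}
\frac{e^{-\gamma/4t}}{(4\pi t)^{n/2}}\sum_{\nu\ge0}U_\nu(x,\xi)\,t^\nu ,
\qquad \gamma=(x-\xi,x-\xi).
\end{equation}
Here $U_0=1$, and the other \emph{Hadamard coefficients} $U_\nu$ are the
only solutions of
\begin{equation}\label{tr}
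(x-\xi,\partial_x)\,U_\nu+\nu\,U_\nu=-\cL\,U_{\nu-1}
\end{equation}
that stay bounded near $x=\xi$. One calls $V$ a \emph{Huygens potential}
if the series terminates. We then write $N$ for the largest $\nu$ with
$U_\nu\not\equiv0$.

In the plane, put $x=(r\cos\vp,r\sin\vp)$, $\xi=(\vr\cos\phi,\vr\sin\phi)$
and $\theta=\vp-\phi$. By \cite{BL,B1}, the real Huygens potentials that
are homogeneous of degree $-2$ are
\begin{equation}\label{BL}
V=-\frac{2}{r^2}\,\partial_\vp^2\log\Wr[\chi_0,\dots,\chi_m],
\qquad \chi_j=\cos(k_j\vp+\vp_j),
\end{equation}
with integers $0=k_0<\dots<k_m$, real $\vp_j$, and $\vp_0=0$. For these
potentials Berest, Cramer and Eshmatov \cite{BCE} proved that
\begin{equation}\label{BCE}
U_\nu=\Big(\frac{-2}{r\vr}\Big)^{\nu}\sum_{j=0}^m
c_j\,\Psi_j(\vp)\,\Psi_j(\phi)\,T^{(\nu)}_{k_j}(\cos\theta).
\end{equation}
In this formula $T_k(z)=\cos(k\arccos z)$,
$c_j=\prod_{l\ne j}(k_j^2-k_l^2)$, and $\Psi_j$ is the Wronskian with
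$\chi_j$ omitted, divided by the full Wronskian. They remarked that no
counterpart of \eqref{BCE} seemed to exist on the line.

We show that a formula of this kind needs neither two dimensions nor
homogeneity (Theorem~\ref{T2} and Corollary~\ref{C1}). At the end of the
paper we return to the plane, remove the Huygens hypothesis
(Theorem~\ref{T3}), and prove a sharp converse (Theorem~\ref{T4}).

We first recall the relevant results of Chalykh, Feigin and Veselov.
Extend $(\cdot\,,\cdot)$ bilinearly to $\C^n$. Let
$\ell_s(x)=(\alpha_s,x)+b_s$ define finitely many distinct hyperplanes
with $(\alpha_s,\alpha_s)\ne0$, and let $m_s$ be positive integers. Put
\[
V=\sum_s\frac{m_s(m_s+1)(\alpha_s,\alpha_s)}{\ell_s(x)^2},\qquad
A=\prod_s\ell_s^{m_s},\qquad M=\sum_s m_s .
\]
Then $V$ is called a \emph{locus potential} if, for all $s$ and
$1\le l\le m_s$,
\begin{equation}\label{locus}
\sum_{s'\ne s}\frac{m_{s'}(m_{s'}+1)(\alpha_{s'},\alpha_{s'})
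(\alpha_s,\alpha_{s'})^{2l-1}}{\ell_{s'}(x)^{2l+1}}=0
\quad\text{on the hyperplane } \ell_s=0 .
\end{equation}
It is \emph{homogeneous} if all $b_s$ vanish.

\begin{theorem}[{\cite[Sect.~6]{CFV}}]\label{T1}
The locus potentials are exactly the Huygens potentials all of whose
Hadamard coefficients are rational. They satisfy $N\le M$.
\end{theorem}

\begin{remark}
This class contains the potentials \eqref{BL}, the Calogero--Moser
potentials of all Coxeter groups with integer multiplicities, and the
non-homogeneous Adler--Moser potentials. It is conjectured in \cite{CFV}
that it contains every Huygens potential; we do not address that question.
The bound $N\le M$ need not be attained: for \eqref{BL} with
$(k_j)=(0,1,3,4)$ and all $\vp_j=0$, one has $N=4$ and $M=5$.
\end{remark}

Let $V$ be a homogeneous locus potential. Denote by $\cH_k$ the space of
all rational solutions of $\cL\Psi=0$ that are homogeneous of degree $-k$
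and regular off the hyperplanes. For homogeneous harmonic polynomials
$h,h'$ of degree $M-k$, set
\begin{equation}\label{data}
\Psi_h=\frac{\cL^M[Ah]}{(-2)^M M!},\qquad
B(h,h')=h(\partial)\,[A\Psi_{h'}] .
\end{equation}
We will see that $A\Psi_{h'}$ is a homogeneous polynomial of degree $M-k$
and that $B$ is a symmetric bilinear form. For each $k=0,\dots,M$, choose
a $B$-orthogonal basis of these harmonic polynomials and discard its
elements with $B(h,h)=0$. List the remaining polynomials as $h_i$, and put
\[
k_i=M-\deg h_i,\qquad \Psi_i=\Psi_{h_i},\qquad
c_i=\frac{(-1)^{k_i}}{B(h_i,h_i)} .
\]
Finally, with $(a)_l=a(a+1)\cdots(a+l-1)$, define
\begin{equation}\label{G}
G^{(\nu)}_k(z)=\sum_{0\le 2l\le k-\nu}
\frac{z^{k-\nu-2l}}{4^l\,l!\,(n/2-k)_l\,(k-\nu-2l)!}\,.
\end{equation}
Up to a factor independent of $\nu$, this is the $\nu$-th derivative of
$T_k$ if $n=2$, and of the Gegenbauer polynomial $C_k^{(1-n/2)}$ if $n$
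is odd. Our main result is the following.

\begin{theorem}\label{T2}
Let $V$ be a homogeneous locus potential in dimension $n\ge2$. Let
$\nu\ge0$, and if $n$ is even, let $\nu\ge n/2-1$. Then, for every
$k\ge\nu$, the functions $\Psi_i$ with $k_i=k$ form a basis of $\cH_k$, and
\begin{equation}\label{main}
U_\nu(x,\xi)=\Big(\frac{-2}{r\vr}\Big)^{\nu}\sum_{k_i\ge\nu}
c_i\,\Psi_i(x/r)\,\Psi_i(\xi/\vr)\,G^{(\nu)}_{k_i}(\cos\theta),
\end{equation}
where $r=|x|$, $\vr=|\xi|$, and $\theta$ is the angle between $x$ and $\xi$.
\end{theorem}

\begin{remark}
The condition on $\nu$ keeps the denominators in \eqref{G} nonzero. It is
vacuous for $n=2$. For larger even $n$, all the coefficients are obtained
by regarding $V$ as a potential on $\R^{n+1}$. The system \eqref{main} is
triangular, so the $U_\nu$ determine the factor in front of each
$G^{(\nu)}_k$. For the potentials \eqref{BL} it therefore agrees with
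\eqref{BCE} term by term.
\end{remark}

To treat an arbitrary locus potential we use the isotropic
projectivisation of \cite[Sect.~5]{CFV}. Equip $\C^{n+2}$ with the
quadratic form $(x,x)+2zw$, and if $n$ is even, add one more Euclidean
coordinate. On this odd-dimensional space, $\widehat V=z^{-2}V(x/z)$ is a
homogeneous locus potential: the scalar products of the normals are
unchanged, so its locus equations are the homogenizations of
\eqref{locus}. Write $\hat x=(x,1,-(x,x)/2)$, the extra coordinate being
zero.

\begin{corollary}\label{C1}
Let $V$ be any locus potential in dimension $n\ge1$, and let
$k_i,\Psi_i,c_i$ be the data attached to $\widehat V$. Then, for all
$\nu\ge0$,
\begin{equation}\label{aff}
U_\nu(x,\xi)=(-2)^\nu\sum_{k_i\ge\nu}c_i\,\Psi_i(\hat x)\,\Psi_i(\hat\xi)\,
\frac{(-\gamma/2)^{k_i-\nu}}{(k_i-\nu)!}\,.
\end{equation}
Moreover, $N=\max k_i$. This is the largest $k$ for which $\cL f=0$ has a
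nonzero rational solution of degree at most $-k$ that is regular off the
hyperplanes. In particular, $N=M$ if and only if $\cL[1/A]=0$.
\end{corollary}

By Hadamard's criterion, the wave equation with potential $V$ in an odd
number $d\ge n$ of space variables satisfies Huygens' principle exactly
when $d\ge2N+3$. The corollary thus identifies the least such $d$.

The proof of \eqref{BCE} in \cite{BCE} is an induction along a chain of
Darboux transformations, and no such chain is available in general. We
start instead from the Baker--Akhiezer function, whose homogeneous terms
are known to give the $U_\nu$ \cite{BV,CFV}. The main step is to show that
it is the reproducing kernel of a space containing all the $\cH_k$. For
Coxeter groups this is due to Etingof and Ginzburg \cite{EG}; see also
\cite{FV,FHV}. We prove it by means of a module over the Weyl algebra of
the type studied in \cite{BEG,BC}. We then separate the radial variable, as
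in the Gegenbauer expansions of plane waves and Dunkl kernels
(cf.~\cite{BKO}).

Let $V$ be a homogeneous locus potential. Call a function $F$ on $\C^n$
\emph{admissible} if $AF$ is entire and
\begin{equation}\label{adm}
(\alpha_s,\partial)^{2l-1}\big[\ell_s^{m_s}F\big]=0
\quad\text{on } \ell_s=0,\qquad\text{for all $s$ and } 1\le l\le m_s .
\end{equation}
The rational admissible functions form a graded space
$\cM=\bigoplus_{d\ge-M}\cM_d$ with $A\,\C[x]\subset\cM\subset A^{-1}\C[x]$.
It is stable under multiplication by $r^2=(x,x)$.

We use the following facts from \cite[Theorem~2.3 and Sect.~3]{CFV}. The
space $\cM$ is stable under $\cL$. The \emph{Baker--Akhiezer function} is
given by Berest's formula \cite{B2}:
\begin{equation}\label{S}
\psi(x,\xi)=\frac{S\,e^{(x,\xi)}}{A(\xi)},\qquad
S=\frac{1}{(-2)^MM!}\sum_{l=0}^M\binom Ml\,\cL^l\circ A\circ\Delta^{M-l}.
\end{equation}
It is symmetric in $x$ and $\xi$, is admissible in each of them, and
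satisfies $\cL\psi=-(\xi,\xi)\psi$. Lastly, $A(x)A(\xi)e^{-(x,\xi)}\psi$
is a polynomial with highest term $A(x)A(\xi)$.

It follows that $\cL S=-S\Delta$ and $S\,\C[x]\subset\cM$. Since $S$ is
homogeneous of degree $-M$, we can write
$e^{-(x,\xi)}\psi=\sum_{\nu=0}^M a_\nu$, where $a_0=1$ and $a_\nu$ has
bidegree $(-\nu,-\nu)$. The eigenvalue equation reads
$2(\xi,\partial_x)a_\nu=\cL a_{\nu-1}$. By Euler's identity, this is
\eqref{tr} for the functions $2^\nu a_\nu$. Hence
\begin{equation}\label{psiU}
\psi(x,\xi)=e^{(x,\xi)}\sum_{\nu}2^{-\nu}U_\nu(x,\xi).
\end{equation}
Expanding the exponential, we get $\psi=\sum_{d\ge-M}\psi_d$, where
$\psi_d$ has bidegree $(d,d)$ and is a symmetric element of
$\cM_d\otimes\cM_d$.

\begin{lemma}\label{L1}
Each tensor $\psi_d\in\cM_d\otimes\cM_d$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $\cM'\subset\cM$ be the graded space spanned by all the functions
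$\psi_d(\cdot\,,\xi)$. We must show that $\cM'=\cM$.

Let $\cD$ be the Weyl algebra of $\C^n$, and consider the left
$\cD$-module
\[
\cQ=\{Q\in\cD[A^{-1}]:\ Q\,\cM\subset\C[x]\}.
\]
An operator that preserves $\C[x]$ has polynomial coefficients. Therefore
$\cD A\subset\cQ\subset\cD A^{-1}$, and $\cQ S$ is a left ideal of $\cD$
isomorphic to $\cQ$. Since $[\Delta,QS]=(\Delta Q+Q\cL)S$, this ideal is
stable under the automorphisms $\exp(t\operatorname{ad}\Delta)$, which
send $x$ to $x+2t\partial$ and fix $\partial$.

We claim that $\cQ$ is projective. For $j>0$, let $Z\subset\C^{2n}$ be the
characteristic variety, with respect to the Bernstein filtration, of the
finitely generated right module $\Ext^j_{\cD}(\cQ,\cD)$. As $\cQ$ becomes
free when $A$ is inverted, each element of this module is killed by a
power of $A$. Thus $A(x)=0$ for $(x,p)\in Z$. The automorphisms above
preserve the Bernstein filtration, so $Z$ is invariant under
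$(x,p)\mapsto(x+2tp,p)$. Hence $A(x+2tp)=0$ on $Z$ for all $t$, and every
component of $Z$ lies in one of the subspaces
\[
(\alpha_s,x)=(\alpha_s,p)=0 .
\]
By Gabber's theorem \cite{Ga}, the ideal of a component is closed under
the Poisson bracket. But the bracket of these two linear functions is the
nonzero constant $\pm(\alpha_s,\alpha_s)$. So $Z$ is empty, and
$\Ext^j_{\cD}(\cQ,\cD)=0$ for all $j>0$. Since $\cD$ is Noetherian and has
finite global dimension, the claim follows.

Every homomorphism $\cQ\to\cD$ is right multiplication by an element of
$\cD[A^{-1}]$. The dual basis lemma therefore gives a finite sum
\[
1=\sum_j P_jQ_j,\qquad Q_j\in\cQ,\quad \cQ P_j\subset\cD .
\]
Thus $\cM\subset\sum_jP_j\,\C[x]$, and it suffices to prove that
$P\,\C[x]\subset\cM'$ whenever $\cQ P\subset\cD$. The module $\cQ$ contains
$A$ and, for large $q$, the operators
\[
\ell_s^{-1}(A/\ell_s^{m_s})^q\,(\alpha_s,\partial)^{2l-1}\circ\ell_s^{m_s},
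\qquad 1\le l\le m_s .
\]
So $P$ takes entire functions to admissible ones. In particular,
$Pe^{(x,\xi)}$ is admissible in $x$.

Fix $\xi$ with $A(\xi)\ne0$. We show, by the standard argument of
Krichever (cf.~\cite{CFV}), that any admissible function $Re^{(x,\xi)}$
with $R\in A^{-1}\C[x]$ is a linear combination of the derivatives
$\partial_\xi^\beta\psi(x,\xi)$.

Take orthonormal coordinates $(u,x')$ in which a given hyperplane, of
multiplicity $\mu$, is $u=0$. Let $\kappa\ne0$ be the $u$-coordinate of
$\xi$. Expand $u^\mu R=\sum_{j\ge0}R_j(x')u^j$. If $D$ is the degree of
$u^\mu R$, then $\deg R_j\le D-j$. Conditions \eqref{adm} say that
\[
\sum_{j=0}^{2\mu-1}(2l-1)(2l-2)\cdots(2l-j)\,\kappa^{-j}R_j=0,
\qquad l=1,\dots,\mu .
\]
The coefficient of $R_j$ is a polynomial of degree exactly $j$ in $l$. By
Vandermonde's determinant, these equations express $R_0,\dots,R_{\mu-1}$
through $R_\mu,\dots,R_{2\mu-1}$. Hence $\deg R_j\le D-\mu<D-j$ for
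$j<\mu$, which means that the highest homogeneous term of $R$ has no pole
at $u=0$.

This holds at every hyperplane, so the highest term of $R$ is a
polynomial. The functions
$\partial_\xi^\beta\psi=(x^\beta+\text{lower terms})\,e^{(x,\xi)}$ are
admissible, so we can subtract a combination of them to lower the degree
of $R$. After finitely many steps the degree is negative, and then $R=0$.

Consequently, for $A(\xi)\neq0$, the component of degree $d$ in $x$ of
$Pe^{(x,\xi)}=\sum_\beta P[x^\beta]\,\xi^\beta/\beta!$ lies in $\cM'$. This
component is a polynomial in $\xi$, so its coefficients lie in $\cM'$ as
well. As $d$ is arbitrary, $P[x^\beta]\in\cM'$ for all $\beta$.
\end{proof}

Let $\langle\cdot\,,\cdot\rangle$ be the nondegenerate symmetric form on
$\cM_d$ inverse to $\psi_d$, so that
$\langle\psi_d(x,\cdot),g\rangle=g(x)$. For a homogeneous polynomial $p$ of
degree $M+d$, formula \eqref{S} gives $Sp=p(\partial_\xi)[A(\xi)\psi_d]$.
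The eigenvalue equation gives $\cL\psi_{d+2}=-(\xi,\xi)\psi_d$. For
$g\in\cM_d$ and $f\in\cM_{d+2}$, these identities become
\begin{equation}\label{form}
\langle Sp,g\rangle=p(\partial)[Ag],\qquad
\langle\cL f,g\rangle=-\langle f,r^2g\rangle .
\end{equation}
If $h$ is harmonic of degree $M-k$, then $\Psi_h=Sh\in\cH_k\cap\cM$. So
$A\Psi_h$ is a polynomial, and $B(h,h')=\langle\Psi_h,\Psi_{h'}\rangle$ is
symmetric, as asserted after \eqref{data}.

\begin{lemma}\label{L2}
Let $n\ge2$ and $j\ge0$, and if $n$ is even, let $j\ge n/2-1$. Then there
is an orthogonal decomposition
$\cM_{-j}=\bigoplus_{l\ge0}r^{2l}\,\cH_{j+2l}$, and
\begin{equation}\label{norm}
\langle r^{2l}\Psi,r^{2l}\Psi'\rangle
=4^l\,l!\,(n/2-k)_l\,\langle\Psi,\Psi'\rangle
\qquad(\Psi,\Psi'\in\cH_k,\ k=j+2l).
\end{equation}
Moreover, $\cH_j$ consists of the functions $\Psi_h$ with $h$ harmonic of
degree $M-j$.
\end{lemma}

\begin{proof}
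First we check that $\cH_k\subset\cM$. In the coordinates $(u,x')$ used
above,
\[
V=\mu(\mu+1)u^{-2}+\sum_{q\ge0}V_q(x')u^q,
\]
and $V_1=V_3=\dots=V_{2\mu-1}=0$ by \eqref{locus}. A solution
$\sum_e f_e(x')u^e$ satisfies
\[
\big(e(e-1)-\mu(\mu+1)\big)f_e=-\Delta_{x'}f_{e-2}+\sum_{q\ge0}V_qf_{e-2-q}.
\]
Its lowest exponent is therefore $-\mu$ or $\mu+1$, and induction gives
$f_e=0$ for $e=1-\mu,\,3-\mu,\dots,\mu-1$. These are the conditions of
admissibility.

Next, if $f$ is homogeneous of degree $-j-2l$ with $l\ge1$, then
\begin{equation}\label{sl2}
\cL[r^{2l}f]=r^{2l}\cL f-4l\,(n/2-1-j-l)\,r^{2l-2}f ,
\end{equation}
and the numerical factor is nonzero by our hypothesis. We use descending
induction on $j$, starting from $\cM_{-j}=0$ for $j>M$. By the induction
hypothesis and \eqref{sl2}, the operator $\cL\circ r^2$ acts on each
summand of $\cM_{-j-2}$ by a nonzero scalar. Hence
$\cM_{-j}=\cH_j\oplus r^2\cM_{-j-2}$. By \eqref{form}, these two summands
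are orthogonal, and
$\langle r^2f,r^2g\rangle=-\langle\cL[r^2f],g\rangle$. This gives the
decomposition and \eqref{norm}.

In particular, the form is nondegenerate on $\cH_j$. To prove the last
assertion, suppose that a nonzero $\Psi\in\cH_j$ is orthogonal to all
$\Psi_h$. Then $h(\partial)[A\Psi]=0$ for all harmonic $h$ of degree $M-j$,
so $A\Psi$ is divisible by $r^2$. Write $\Psi=r^{2l}f$, where $l\ge1$ and
the polynomial $Af$ is not divisible by $r^2$. By \eqref{sl2}, $f$ is a
constant multiple of $r^2\cL f$. Now $\cL f\in\C[x][A^{-1}]$, and $r^2$ is
coprime to $A$ because $n\ge2$ and the $\alpha_s$ are not isotropic. So
$r^2$ divides $Af$, a contradiction.
\end{proof}

We can now prove Theorem~\ref{T2}. For $k\ge\nu$, the map
$h\mapsto\Psi_h$ is onto $\cH_k$, and $B$ is the pull-back of a
nondegenerate form. Its kernel is therefore the radical of $B$, and the
$\Psi_i$ with $k_i=k$ form an orthogonal basis of $\cH_k$. By
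Lemma~\ref{L2}, for $j\ge\nu$ we have
\[
\psi_{-j}(x,\xi)=(-1)^j\sum_{l\ge0}\ \sum_{k_i=j+2l}
\frac{c_i\,(r\vr)^{2l}\,\Psi_i(x)\Psi_i(\xi)}{4^l\,l!\,(n/2-k_i)_l}\,.
\]
On the other hand, taking the terms of bidegree $(-\nu,-\nu)$ in
$e^{-(x,\xi)}\psi$ and using \eqref{psiU}, we get
\[
2^{-\nu}U_\nu=\sum_{j\ge\nu}\psi_{-j}\,\frac{(-(x,\xi))^{j-\nu}}{(j-\nu)!}\,.
\]
Together these give
\begin{equation}\label{poly}
U_\nu=(-2)^\nu\sum_{k_i\ge\nu}c_i\Psi_i(x)\Psi_i(\xi)
\sum_{0\le2l\le k_i-\nu}
\frac{(x,x)^l(\xi,\xi)^l\,(x,\xi)^{k_i-\nu-2l}}
{4^l\,l!\,(n/2-k_i)_l\,(k_i-\nu-2l)!}\,,
\end{equation}
which is \eqref{main}. \qed

\medskip

To deduce Corollary~\ref{C1}, note that the Hadamard coefficients of
$\widehat V$ are
\[
\widehat U_\nu=(z\zeta)^{-\nu}\,U_\nu(x/z,\,\xi/\zeta),
\]
where $\zeta$ is the $z$-coordinate of the second point. Indeed, these
functions do not depend on $w$ or on the extra coordinate, and substituting
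them into the transport equations for $\widehat V$ gives \eqref{tr} at
$(x/z,\xi/\zeta)$. Now apply the rational identity \eqref{poly} to
$\widehat V$ at the points $\hat x,\hat\xi$. Both are isotropic and
$(\hat x,\hat\xi)=-\gamma/2$, so only the terms with $l=0$ survive. This is
\eqref{aff}.

The $\Psi_i$ are linearly independent, so \eqref{poly} also gives
$N=\max k_i$. Let $f\ne0$ be a solution as in the corollary, of degree at
most $-k\le0$. Then $z^{-k}f(x/z)$ has no pole along $z=0$, so it is a
nonzero element of the space $\cH_k$ of $\widehat V$. The basis statement
of Theorem~\ref{T2} gives $k\le N$. Conversely, $U_N(\cdot\,,\xi)$ is a
solution because $U_{N+1}=0$, and its degree is at most $-N$ because
$\widehat U_N$ has no pole along $z=0$. Finally, for $k=M$ the
admissibility of $z^{-M}f(x/z)$ forces $f$ to be a multiple of $1/A$. \qed

\medskip

We close with arbitrary potentials $V=v(\vp)/r^2$ on a plane sector, where
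$v$ is smooth. The equation $-f''+vf=k^2f$ has a formal solution
\[
f(\vp,k)=e^{\ii k\vp}\big(1+f_1(\vp)k^{-1}+f_2(\vp)k^{-2}+\cdots\big).
\]
The series
\[
\Gamma(\vp,\phi,k)=\frac{2\ii\,f(\vp,k)\,f(\phi,-k)}
{\Wr[f(\cdot\,,-k),f(\cdot\,,k)]}
=e^{\ii k\theta}\big(k^{-1}+O(k^{-2})\big)
\]
does not depend on the normalization of $f$. We write $\Res$ for the
coefficient of $k^{-1}$. The next result is a planar counterpart of
Iliev's residue formula on the line \cite{I}. Its proof uses the wave
equation in the angular variable, a device familiar from analysis on cones
\cite{CT}.

\begin{theorem}\label{T3}
For every smooth $v$ and $0<|\theta|<\pi$,
\begin{equation}\label{res}
U_\nu=\Big(\frac{-2}{r\vr}\Big)^{\nu}
\Res\Big[\Gamma(\vp,\phi,k)\,
\Big(\frac{-1}{\sin\theta}\,\frac{\partial}{\partial\theta}\Big)^{\nu}
e^{-\ii k\theta}\Big].
\end{equation}
If $f$ converges for large $|k|$, locally uniformly in $\vp$, as can be
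arranged when $v$ is finite-gap, then
\begin{equation}\label{cont}
U_\nu=\Big(\frac{-2}{r\vr}\Big)^{\nu}\frac1{2\pi\ii}
\oint\Gamma(\vp,\phi,k)\,T_k^{(\nu)}(\cos\theta)\,dk ,
\end{equation}
the contour being a large circle. In particular, \eqref{BCE} holds for the
potential \eqref{BL} with any complex $k_j,\vp_j$ such that $k_0=\vp_0=0$
and the $k_j^2$ are distinct.
\end{theorem}

\begin{proof}
Let $R(\vp,\phi,\tau)=\Res[\Gamma e^{-\ii k\tau}]$. This is a formal power
series in $\tau-\theta$ with smooth coefficients, and
\begin{equation}\label{wave}
R_{\vp\vp}-vR=R_{\tau\tau},\qquad R|_{\tau=\theta}=1 .
\end{equation}
For $\theta\ne0$, rewrite it as
$R=\sum_\nu F_\nu(\vp,\phi)(\cos\tau-\cos\theta)^\nu/\nu!$. Then $F_\nu$
is the residue in \eqref{res}, and \eqref{wave} becomes $F_0=1$ and
\[
2(\sin\theta\,\partial_\vp+\nu\cos\theta)F_\nu
+\big(\partial_\vp^2-v+(\nu-1)^2\big)F_{\nu-1}=0 .
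\]
This is \eqref{tr} in polar coordinates for the functions
$(-2/r\vr)^\nu F_\nu$.

It remains to check regularity at $\theta=0$. The series
$C=\Gamma(\vp,\phi,k)+\Gamma(\vp,\phi,-k)$ solves $-C''+vC=k^2C$ with
$C=0$ and $C'=2\ii$ at $\vp=\phi$. Its Taylor coefficients in $\theta$ are
therefore polynomials in $k$. So, as Taylor series in $\theta$ and $\tau$,
\begin{equation}\label{even}
\begin{split}
R(\vp,\phi,\tau)-R(\vp,\phi,-\tau)
&=R(\vp,\phi,\tau)-R(\phi,\vp,\tau)\\
&=\Res[Ce^{-\ii k\tau}]=0 .
\end{split}
\end{equation}
The Taylor series of $R$ is thus a power series in $\theta$ and
$\cos\tau-1$. It follows that the Laurent expansion of $F_\nu$ in $\theta$
has no negative powers. Since $F_\nu\sin^{2\nu}\theta$ is smooth, so is
$F_\nu$. This proves \eqref{res}.

In the convergent case, $\Res$ is a contour integral and $C$ is entire in
$k$. Then \eqref{even} is an identity of functions, and we may replace
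$e^{-\ii k\tau}$ by $\cos k\tau$ in the definition of $R$. This gives
\eqref{cont}.

For the potential \eqref{BL}, let $D$ be the monic differential operator
with kernel spanned by $\chi_0,\dots,\chi_m$. By Crum's theorem \cite{C},
$f$ is proportional to $De^{\ii k\vp}$. A Darboux transformation at the
level $k_j^2$ multiplies the Wronskian of two solutions at the level $k^2$
by $k^2-k_j^2$. Hence
\[
\Gamma=\frac{D[e^{\ii k\vp}]\;D[e^{-\ii k\phi}]}{k\prod_{j=0}^m(k^2-k_j^2)}\,.
\]
Let $D_j$ be defined like $D$, with $\chi_j$ omitted. Then
$Dy=\pm\Psi_j\Wr[D_j\chi_j,D_jy]$ for any $y$, so the same rule gives
\[
D[\sin(k_j\vp+\vp_j)]=\pm k_jc_j\Psi_j\quad(j\ge1),\qquad
D[\vp]=\pm c_0\Psi_0 .
\]
The poles of $\Gamma$ are therefore simple, with residue
$\frac12c_j\Psi_j(\vp)\Psi_j(\phi)$ at $k=\pm k_j$ for $j\ge1$, and
$c_0\Psi_0(\vp)\Psi_0(\phi)$ at $k=0$. Now \eqref{cont} becomes
\eqref{BCE}.
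\end{proof}

Theorem~\ref{T3} allows us to replace termination, in the classification
of \cite{B1}, by a growth condition on the diagonal.

\begin{theorem}\label{T4}
Let $V=v(\vp)/r^2$ be real and smooth on a sector. Suppose that there are
constants $K$ and $0<q<1$ such that, throughout the sector,
\begin{equation}\label{growth}
|U_\nu(x,x)|\le K\,q^\nu\,\nu!\,|x|^{-2\nu}\qquad\text{for all }\nu\ge0 .
\end{equation}
Then the series \eqref{heat} terminates, so $V$ is of the form \eqref{BL}
with integer $k_j$. The conclusion fails for $q=1$, and it fails for
complex $V$.
\end{theorem}

\begin{proof}
We work on a compact interval of values of $\vp$. Put $E=k^2$ and
\[
g=k^{-1}\Gamma(\vp,\vp,k)=\sum_{l\ge0}g_l(\vp)E^{-l-1},\qquad g_0=1 .
\]
Being a normalized product of two solutions, $g$ satisfies the classical
identities (cf.~\cite{GD})
\begin{equation}\label{GD}
2gg''-(g')^2+4(E-v)g^2=4/E,\qquad g'''+4(E-v)g'-2v'g=0 .
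\end{equation}
The proof of Theorem~\ref{T3} shows that
\[
\sum_{l\ge0}g_l\,\frac{(-\tau^2)^l}{(2l)!}=R(\vp,\vp,\tau)
=\sum_{\nu\ge0}\frac{r^{2\nu}U_\nu(x,x)}{\nu!}
\Big(\frac{1-\cos\tau}{2}\Big)^{\nu}.
\]
By \eqref{growth}, the last series converges uniformly in a strip around
the real $\tau$-axis. Its sum is therefore
$\sum_{j\ge0}p_j(\vp)\cos j\tau$, where the $p_j$ are real, continuous,
and uniformly $O(e^{-\varepsilon j})$ for some $\varepsilon>0$. Thus
\begin{equation}\label{mom}
g_l=\sum_{j\ge0}j^{2l}p_j\qquad(l\ge0).
\end{equation}

An exponentially decaying sequence is determined by its even moments,
since its cosine series is analytic. Apply this to the second identity in
\eqref{GD}, paired with a test function in $\vp$. We get
\[
p_j'''+4(j^2-v)p_j'-2v'p_j=0
\]
in the sense of distributions, so $p_j$ is smooth. This equation and the
interpolation inequality
$\|p'\|\le\delta^2\|p'''\|+\mathrm{const}\cdot\delta^{-1}\|p\|$, with
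$\delta$ a small multiple of $1/j$, show that the first three derivatives
of $p_j$ also decay exponentially in $j$.

Now consider the meromorphic function
\[
\tilde g(\vp,E)=\sum_{j\ge0}\frac{p_j(\vp)}{E-j^2}\,.
\]
By \eqref{mom}, on the circles $|E|=(j+\frac12)^2$ with $j\to\infty$ it
has the asymptotic expansion $g$, uniformly in $\vp$ and together with two
$\vp$-derivatives. Fix $\vp$ and put
\[
c(E)=2\tilde g\tilde g''-(\tilde g')^2+4(E-v)\tilde g^2-4/E .
\]
By \eqref{GD}, $c$ decays on these circles faster than any power of $|E|$.
Its principal parts have the form $a_j(E-j^2)^{-1}+b_j(E-j^2)^{-2}$, with
exponentially small $a_j$ and $b_j$. The residues of $E^lc(E)$ add up to
zero for every $l\ge0$. Hence the sum of the residues of
$c(E)\cos(\tau\sqrt E)$, namely
\[
\sum_{j\ge0}a_j\cos j\tau-\frac\tau2\sum_{j\ge1}\frac{b_j}{j}\sin j\tau
-\frac{b_0\tau^2}{2}\,,
\]
has zero Taylor series at $\tau=0$. This function is analytic on $\R$, so
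it vanishes identically. It is a polynomial in $\tau$ with periodic
coefficients, and so all $a_j$ and $b_j$ are zero. Thus $c$ is entire, and
the maximum principle gives $c\equiv0$.

Here reality enters. At a zero $E>0$ of $\tilde g$ that is not the square
of an integer, the identity $c=0$ would read $-(\tilde g')^2=4/E$, which
is impossible. On the other hand, there is an $N_0$, independent of $\vp$,
such that $\tilde g>0$ at $E=(j+\frac12)^2$ for all $j\ge N_0$. If
$p_j(\vp)\ne0$ for some $j>N_0$, then $\tilde g\to-\infty$ on one side of
$E=j^2$, which produces such a zero. Therefore $p_j\equiv0$ for $j>N_0$.

It follows that $\widetilde R=\prod_{j=0}^{N_0}(\partial_\tau^2+j^2)\,R$
vanishes at $\vp=\phi$. So does $\partial_\vp\widetilde R$, by the symmetry
in \eqref{even}. By \eqref{wave}, the whole Taylor series of
$\widetilde R$ vanishes. The Taylor series of $R$, being even in $\tau$, is
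then a polynomial in $\cos\tau$ of degree at most $N_0$. Thus $F_{N_0+1}$
vanishes to infinite order at $\vp=\phi$.

By \eqref{GD}, each $g_l$ with $l\ge1$ is a nonzero multiple of
$v^{(2l-2)}$ plus a polynomial in lower derivatives of $v$. By \eqref{mom},
$g_{N_0+1}$ is a linear combination of $g_0,\dots,g_{N_0}$ with constant
coefficients. So $v$ solves an analytic ordinary differential equation, and
is analytic. As the compact interval was arbitrary, $v$ and the $F_\nu$ are
analytic throughout. Hence $F_{N_0+1}\equiv0$, and \eqref{heat} terminates.

It remains to give the two counterexamples. For $V=1/r^2$ we have
$\Gamma(\vp,\vp,k)=(k^2-1)^{-1/2}$, so $R(\vp,\vp,\tau)$ is the Bessel
function $J_0(\tau)$. The function $J_0(\arccos z)$ is holomorphic and
bounded in the disc $|z-1|<2$, and Cauchy's estimates give \eqref{growth}
with $q=1$. The series does not terminate, because $J_0$ is not periodic.
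For $V=(x_1+\ii x_2)^{-2}$, equations \eqref{tr} give
$U_\nu=U_1^\nu/\nu!$ with $U_1=-(x_1+\ii x_2)^{-1}(\xi_1+\ii\xi_2)^{-1}$.
Here \eqref{growth} holds for every $q>0$, and no $U_\nu$ vanishes.
\end{proof}

In particular, for a real potential of degree $-2$ in the plane, the series
\eqref{heat} converges locally uniformly for some $t\ne0$ only if it is
finite. We do not know whether Theorem~\ref{T4} extends to $n\ge3$.

\begin{thebibliography}{BKO}

\bibitem[BKO]{BKO} S.~Ben Sa\"id, T.~Kobayashi and B.~{\O}rsted,
\emph{Laguerre semigroup and Dunkl operators}, arXiv:0907.3749.

\bibitem[B1]{B1} Yu.~Berest, \emph{Solution of a restricted Hadamard problem
on Minkowski spaces}, Comm. Pure Appl. Math. \textbf{50} (1997), 1019--1052.

\bibitem[B2]{B2} Yu.~Berest, \emph{Huygens' principle and the bispectral
problem}, CRM Proc. Lecture Notes \textbf{14} (1998), 11--30.

\bibitem[BC]{BC} Yu.~Berest and O.~Chalykh, \emph{Deformed Calogero--Moser
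operators and ideals of rational Cherednik algebras}, arXiv:2002.08691.

\bibitem[BCE]{BCE} Yu.~Berest, T.~Cramer and F.~Eshmatov, \emph{Heat kernel
coefficients for two-dimensional Schr\"odinger operators}, Comm. Math.
Phys. \textbf{283} (2008), 853--860.

\bibitem[BEG]{BEG} Yu.~Berest, P.~Etingof and V.~Ginzburg, \emph{Cherednik
algebras and differential operators on quasi-invariants}, Duke Math. J.
\textbf{118} (2003), 279--337.

\bibitem[BL]{BL} Yu.~Berest and I.~Lutsenko, \emph{Huygens' principle in
Minkowski spaces and soliton solutions of the Korteweg--de Vries equation},
Comm. Math. Phys. \textbf{190} (1997), 113--132.

\bibitem[BV]{BV} Yu.~Berest and A.~P.~Veselov, \emph{Hadamard's problem and
Coxeter groups: new examples of Huygens' equations}, Funct. Anal. Appl.
\textbf{28} (1994), 3--12.

\bibitem[CFV]{CFV} O.~A.~Chalykh, M.~V.~Feigin and A.~P.~Veselov,
\emph{Multidimensional Baker--Akhiezer functions and Huygens' principle},
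Comm. Math. Phys. \textbf{206} (1999), 533--566.

\bibitem[CT]{CT} J.~Cheeger and M.~Taylor, \emph{On the diffraction of waves
by conical singularities.~I}, Comm. Pure Appl. Math. \textbf{35} (1982),
275--331.

\bibitem[C]{C} M.~M.~Crum, \emph{Associated Sturm--Liouville systems},
Quart. J. Math. Oxford (2) \textbf{6} (1955), 121--127.

\bibitem[EG]{EG} P.~Etingof and V.~Ginzburg, \emph{On $m$-quasi-invariants of
a Coxeter group}, Mosc. Math. J. \textbf{2} (2002), 555--566.

\bibitem[FHV]{FHV} M.~V.~Feigin, M.~A.~Halln\"as and A.~P.~Veselov,
\emph{Quasi-invariant Hermite polynomials and Lassalle--Nekrasov
correspondence}, arXiv:2008.06010.

\bibitem[FV]{FV} M.~Feigin and A.~P.~Veselov, \emph{Quasiinvariants of Coxeter
groups and $m$-harmonic polynomials}, arXiv:math-ph/0105014.

\bibitem[Ga]{Ga} O.~Gabber, \emph{The integrability of the characteristic
variety}, Amer. J. Math. \textbf{103} (1981), 445--468.

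\bibitem[GD]{GD} I.~M.~Gelfand and L.~A.~Dikii, \emph{Asymptotic behaviour of
the resolvent of Sturm--Liouville equations and the algebra of the
Korteweg--de Vries equations}, Russian Math. Surveys \textbf{30}:5 (1975),
77--113.

\bibitem[I]{I} P.~Iliev, \emph{On the heat kernel and the Korteweg--de Vries
hierarchy}, arXiv:math-ph/0504045.

\end{thebibliography}
\end{document}
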